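\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title{A periodic hexagon tiling model and orthogonal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Charlier, Duits, Kuijlaars and Lenells on the limiting lozenge densities in a two-periodic tiling model of the regular hexagon. The original proof rests on a Riemann--Hilbert analysis of non-Hermitian orthogonal polynomials. We write the lozenge probabilities in terms of an orthogonal projection for a nonnegative weight on a circle. Since a projection does not increase norms, it can be computed to leading order from one explicit polynomial approximation. No asymptotics of orthogonal polynomials are needed, and the same argument covers the low, critical and high temperature regimes and every point of the liquid region.
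\end{abstract}

\tableofcontents

\section{Introduction}

Consider the hexagon with vertices $(0,0)$, $(N,0)$, $(2N,N)$, $(2N,2N)$, $(N,2N)$, $(0,N)$. It is to be tiled by lozenges of three types. The lozenges at position $(x,y)\in\mathbb Z^2$ have the vertices
\begin{align*}
\text{type I:}&\quad (x,y),\ (x+1,y+1),\ (x+1,y+2),\ (x,y+1),\\
\text{type II:}&\quad (x,y),\ (x+1,y),\ (x+1,y+1),\ (x,y+1),\\
\text{type III:}&\quad (x,y),\ (x+1,y+1),\ (x,y+1),\ (x-1,y).
\end{align*}
Fix $\alpha\in(0,1]$. A tiling is chosen with probability proportional to $\alpha^{\mathcal E}$, where $\mathcal E$ is the number of its type II lozenges with $x$ even. We write $\PP_1(x,y)$, $\PP_2(x,y)$, $\PP_3(x,y)$ for the probabilities of the three lozenges at $(x,y)$. Inside the hexagon they have sum $1$.

This model is due to Charlier, Duits, Kuijlaars and Lenells \cite{CDKL}. They showed that the liquid region has two components at low temperature ($\alpha<\frac19$) and one at high temperature ($\alpha>\frac19$). Their main theorem gives the limits of the $\PP_j$ in that region, and our purpose is to prove it by elementary means.

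For the uniform measure, $\alpha=1$, the limit shape was found in \cite{CLP} and the local statistics in \cite{BKMM,Gorin}; general domains are treated in \cite{Agg}. For periodic weights, explicit inverse Kasteleyn matrices are known on a large family of domains \cite{BBG}, but the hexagon is not among them. Work on local statistics in the periodically weighted hexagon has started instead from a formula of Duits and Kuijlaars \cite{DK}, a double integral containing the reproducing kernel of a family of non-Hermitian orthogonal polynomials. This kernel is controlled by the Deift--Zhou method for Riemann--Hilbert (RH) problems, after which the integral is analyzed by steepest descent. This is the route of \cite{CDKL}, and of the later papers \cite{Charlier,Kuijlaars,vHK} on other periodic weights. In \cite{CDKL} it involves the trajectories of a quadratic differential, Airy parametrices for $\alpha>\frac19$, and a Painlev\'e II parametrix for $\alpha=\frac19$. The contours differ between the regimes, and further deformations are needed on the middle column and at the center of the hexagon.

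We use positivity instead. Put $a=\sqrt\alpha$, let $\gamma_0$ be the circle $|z|=a$, and let
\[
W(z)=\frac{(z+1)(z+\alpha)}{z}=1+\alpha+z+\frac{\alpha}{z}.
\]
On $\gamma_0$ we have $W(z)=|1+z|^2$. Hence
\[
\langle f_1,f_2\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}\big(f_1\overline{f_2}\,W^N\big)(ae^{i\theta})\,d\theta
\]
is an inner product. Let $\|\cdot\|$ be its norm, and let $P$ be the orthogonal projection onto the space $\mathcal P_N$ of polynomials of degree less than $N$. Set $\alpha_x=\alpha$ for even $x$ and $\alpha_x=1$ for odd $x$, and set $D_x(z)=\prod_{j=0}^{x-1}(z+\alpha_j)$.

\begin{proposition}\label{prop:formula}
Let $0\le x\le N-1$, let $F$ be a nonzero constant multiple of $D_x(z)z^{-y}$, and let
\[
h_1(z)=\frac{z}{z+\alpha_x},\qquad h_2(z)=\frac{\alpha_x}{z+\alpha_x}.
\]
Then for $j=1,2$ and every $r>0$,
\begin{equation}\label{eq:formula}
\PP_j(x,y)=\frac1{2\pi i}\oint_{|z|=r}F(z)\,\big[P(h_j/F)\big](z)\,\frac{dz}{z}.
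\end{equation}
\end{proposition}

This is a form of the formulas of \cite{EM,DK}, and we derive it in the Appendix. Its advantage is that $P$ need not be computed. We construct a polynomial $u\in\mathcal P_N$ that is close to $h_j/F$ on an arc. Then $Pu=u$ gives the limit, and $\|P\|\le1$ controls the error of the approximation.

The statement of the theorem, the equilibrium measure, the phase function and the root count in Section \ref{subsec:saddleproof} come from \cite{CDKL}. We prove all that we use about them. The positive symbol $|1+z|^{2N}$, and the opening of a gap in its equilibrium measure, are known from unitary matrix models; see \cite{SaTi} and its references. Our two polynomial estimates are a weighted Bernstein--Walsh inequality \cite{ST} and a converse to it. Such converses are commonly proved by placing one zero in each cell of equal mass \cite{Totik,BH}. We place the zeros at random, as in jittered sampling \cite{BC}. The polynomial $u$ comes from a variant of Hermite's interpolation formula, and the limit appears as an integral between conjugate saddle points as in \cite{OR}. Extremal properties of reproducing kernels have replaced RH methods before, notably in the work of Lubinsky \cite{Lub} on random matrices. Our contribution is to bring these tools to the tiling model, together with a monotonicity property (Lemma \ref{lem:kappa}) that replaces the analysis of level sets.

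\section{Statement of results}

\subsection{Preliminaries}

We let the integers $x$ and $y$ depend on $N$ in such a way that
\begin{equation}\label{eq:scaling}
\frac xN\to1+\xi,\qquad \frac yN\to1+\eta,
\end{equation}
with $(\xi,\eta)$ in $\mathcal H=\{|\xi|\le1,\ |\eta|\le1,\ |\eta-\xi|\le1\}$. Throughout,
\[
\nu=\eta-\frac\xi2,\qquad z^*=\frac{\alpha}{\bar z}.
\]
The letters $C$ and $c$ stand for positive constants that do not depend on $N$, and $\asymp$ means that a ratio lies between two such constants.

\subsection{The rational function $Q_\alpha$}

The range of $W$ on $\gamma_0$ is $[l,m]$, where $l=(1-a)^2$ and $m=(1+a)^2$. Define
\[
(p,q)=\begin{cases}\big(\frac{1-\alpha}2,\frac{1-\alpha}2\big),&0<\alpha\le\frac19,\\[3pt]
\big(l,\frac m4\big),&\frac19\le\alpha\le1,\end{cases}
\qquad\quad
Q_\alpha(z)=\frac{(W-p)(W-q)}{z^2W^2}.
\]
This is the function of \cite[Definition 2.1]{CDKL}, since the numerator $z^2(W-p)(W-q)$ equals
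\[
\Big(z^2+\tfrac{1+3\alpha}2z+\alpha\Big)^2
\qquad\text{and}\qquad
(z+a)^2\Big(z^2+\tfrac{3-2a+3\alpha}{4}z+\alpha\Big)
\]
in the two cases. We always have $0\le p\le l$, $p\le q<m$, $q>0$ and $4pq=lm$. Moreover $q>l$ exactly when $\alpha>\frac19$.

\subsection{Saddle points and the liquid region}

\begin{definition}
The liquid region $\mathcal L_\alpha$ is the set of $(\xi,\eta)\in\mathcal H$ for which
\begin{equation}\label{eq:saddle}
\left(\frac\xi2\Big(\frac1{z+1}+\frac1{z+\alpha}\Big)-\frac\eta z\right)^2=Q_\alpha(z)
\end{equation}
has a solution $s=s(\xi,\eta;\alpha)$ with $\Im s>0$.
\end{definition}

\begin{proposition}\label{prop:saddle}
If $(\xi,\eta)\in\mathcal L_\alpha$, then this solution is unique and simple, and $(\xi,\eta)$ is an interior point of $\mathcal H$.
\end{proposition}

Consequently $\mathcal L_\alpha$ is open and $s$ is continuous on it.

\subsection{Main result}

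Let $\phi_1,\phi_2,\phi_3$ be the angles at $-1$, $s$, $0$ of the triangle with these vertices. Let $\psi_1,\psi_2,\psi_3$ be the corresponding angles of the triangle with vertices $-\alpha$, $s$, $0$. Thus
\begin{equation}\label{eq:angles}
\begin{aligned}
\phi_1&=\arg(s+1),&\phi_2&=\arg s-\arg(s+1),&\phi_3&=\pi-\arg s,\\
\psi_1&=\arg(s+\alpha),&\psi_2&=\arg s-\arg(s+\alpha),&\psi_3&=\pi-\arg s.
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Theorem 2.5]{CDKL}}]\label{thm:main}
Let $0<\alpha\le1$, and assume \eqref{eq:scaling} with $(\xi,\eta)\in\mathcal L_\alpha$. Then for $j=1,2,3$,
\[
\lim_{N\to\infty}\PP_j(x,y)=\begin{cases}\phi_j/\pi,&x\text{ odd},\\ \psi_j/\pi,&x\text{ even}.\end{cases}
\]
\end{theorem}

\subsection{Overview of the rest of the paper}

Section \ref{sec:measure} introduces the equilibrium measure and proves the two polynomial estimates that take the place of the RH analysis. In Section \ref{sec:phase} we show that the phase function is unimodal on circles. This yields both of our contours, one of which is itself a circle. Proposition \ref{prop:saddle} is also proved there. Section \ref{sec:analysis} contains the proof of Theorem \ref{thm:main}. Apart from standard complex analysis, the only result that we quote is the Lindstr\"om--Gessel--Viennot lemma.

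\section{Equilibrium measure and polynomial estimates}\label{sec:measure}

\subsection{Equilibrium measure}

Let
\[
A=\big((W-p)(W-q)\big)^{1/2},\qquad R=\big((W-l)(W-m)\big)^{1/2},
\]
with cuts $[p,q]$ and $[l,m]$ in the $W$-plane and $A,R\sim W$ at infinity. We regard them as functions of $z\notin\gamma_0$. On $\gamma_0$ we use the boundary values from the inside. Then $zW'=-R$ inside $\gamma_0$, and $zW'=R$ outside. Put
\[
\Sigma_0=\{z\in\gamma_0: W(z)\ge q\}=\{ae^{i\theta}:|\theta|\le\theta_\alpha\},
\]
which is the whole circle if $\alpha\le\frac19$. On the half disk
\[
\D^+=\{z:|z|\le a,\ \Im z>0\}
\]
we have $\Im W\le0$. On its semicircle,
\begin{equation}\label{eq:boundary}
R=-i|R|,\qquad A=|A|\ \text{ on }\Sigma_0,\qquad A=-i|A|\ \text{ off }\Sigma_0.
\end{equation}

Define a positive measure on $\Sigma_0$ by
\[
d\mu=\frac{A}{\pi W}\,d\theta=\frac1\pi\sqrt{\Big(1-\frac pW\Big)\Big(1-\frac qW\Big)}\,d\theta .
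\]
Its density is strictly decreasing in $|\theta|$, and
\begin{equation}\label{eq:density}
\frac{d\mu}{d\theta}\asymp(\theta_\alpha-|\theta|)^{1/b-1},
\end{equation}
where $b=1,\frac13,\frac23$ for $\alpha<\frac19$, $\alpha=\frac19$, $\alpha>\frac19$ respectively.

\begin{lemma}\label{lem:mu}
The measure $\mu$ has mass $1$, and
\begin{equation}\label{eq:Theta}
\Theta(z):=\int\frac{z\,d\mu(t)}{z-t}=\frac12\mp\frac{A-R/2}{W},
\end{equation}
with the upper sign inside $\gamma_0$ and the lower sign outside. There is a real constant $\ell$ such that $U(z)=\int\log|z-t|\,d\mu(t)+\ell$ satisfies
\begin{equation}\label{eq:EL}
U+\tfrac12\log W=0\ \text{ on }\Sigma_0,\qquad U+\tfrac12\log W<0\ \text{ on }\gamma_0\setminus\Sigma_0.
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:Theta} equals $0$ at $0$ and $1$ at $\infty$. It is regular where $W=0$, because $4pq=lm$ gives $A=R/2$ there. (For $\alpha=1$ this happens at $-1\in\gamma_0$, and $A-R/2=O(|W|^{3/2})$.) So it is analytic on both sides of $\gamma_0$ and continuous up to $\gamma_0$. Its outer minus its inner boundary value is $2A/W$ on $\Sigma_0$ and $0$ elsewhere. Dividing by $z$ and applying Cauchy's formula gives \eqref{eq:Theta}, and $z\to\infty$ gives the mass.

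Inside $\gamma_0$ we now have $2z\partial_z(U+\frac12\log|W|)=\frac12-A/W$. Hence $\partial_\theta(U+\frac12\log W)=\Im(A/W)$ on $\gamma_0$, and \eqref{eq:EL} follows from \eqref{eq:boundary} and the symmetry $U(\bar z)=U(z)$.
\end{proof}

\subsection{An upper bound for polynomials}

For $\rho>0$ put
\[
\|f\|_\rho^2=\frac1{2\pi}\int_{-\pi}^\pi\big(|f|^2e^{-2NU}\big)(\rho e^{i\theta})\,d\theta .
\]
By \eqref{eq:EL}, $\|f\|\le\|f\|_a$. For polynomials there is a bound in the other direction.

\begin{lemma}\label{lem:BW}
If $v\in\mathcal P_N$ and $\rho>0$, then $\|v\|_\rho\le2\|v\|$.
\end{lemma}

\begin{proof}
Since $\mu$ has mass $1$, there is an analytic function $G$ on $\C\setminus\Sigma_0$ with $|G|=e^U$. It is continuous up to $\gamma_0$ from both sides, as $G'/G=\Theta/z$ is bounded. The function $vG^{-N}$ vanishes at infinity. Expand it as $\sum_{j\ge0}c_jz^j$ inside $\gamma_0$ and as $-\sum_{j<0}c_jz^j$ outside. Its jump across $\gamma_0$ has the Fourier series $\sum_{j\in\mathbb Z}c_jz^j$. This jump vanishes off $\Sigma_0$, and on $\Sigma_0$ it is at most $2|v|W^{N/2}$ in modulus by \eqref{eq:EL}. By Parseval's identity,
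\[
\|v\|_\rho^2\le\sum_{j\in\mathbb Z}|c_j|^2a^{2j}\le4\|v\|^2.\qedhere
\]
\end{proof}

\subsection{Polynomials of maximal growth}

\begin{lemma}\label{lem:B}
For $N\ge2$ there is a continuous function $B(w,z)$ on $\C^2$ that is a polynomial of degree at most $N$ in $z$ and satisfies
\[
B(w,w)=1,\qquad |B(w,z)|\le Ce^{N(U(z)-U(w))},
\]
uniformly for $w,z$ in compact sets.
\end{lemma}

\begin{proof}
Let $k=\lfloor N/2\rfloor$. Cut the upper and the lower half of $\Sigma_0$ into $k$ arcs of equal mass each, and call these arcs $I_1,\dots,I_{2k}$. Choose independent points $t_j\in I_j$ with laws $2k\mu|_{I_j}$, and put
\[
\Lambda(z)=\prod_{j=1}^{2k}(z-t_j),\qquad B(w,z)=\frac{\E\big[\overline{\Lambda(w)}\Lambda(z)\big]}{\E|\Lambda(w)|^2}.
\]
By Cauchy--Schwarz, $|B(w,z)|^2\le\E|\Lambda(z)|^2/\E|\Lambda(w)|^2$. Also $\E\log|\Lambda|^2=4k(U-\ell)$, and $U$ is locally bounded. So it is enough to show that
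\begin{equation}\label{eq:Jensen}
0\le\log\E|\Lambda(z)|^2-\E\log|\Lambda(z)|^2\le C,\qquad z\in\C.
\end{equation}
The lower bound is Jensen's inequality. For the upper bound let
\[
X_j=2\log\frac{\max_{t\in I_j}|z-t|}{|z-t_j|},\qquad\text{so that}\qquad 0\le X_j\le2\log\Big(1+\frac{\operatorname{diam}I_j}{|z-t_j|}\Big).
\]
By independence, the middle expression in \eqref{eq:Jensen} equals
\[
\sum_j\big(\log\E e^{-X_j}+\E X_j\big)\le\sum_j\E\big[e^{-X_j}-1+X_j\big]\le\frac12\sum_j\E X_j^2 .
\]

By symmetry it suffices to bound the sum over the upper half of $\Sigma_0$. Parametrize that half by $t(\tau)$, $0\le\tau\le k$, starting at $ae^{i\theta_\alpha}$, so that $d\mu=d\tau/(2k)$ and $I_j=t([j-1,j])$. By \eqref{eq:density}, $|t'(\tau)|\asymp k^{-b}\tau^{b-1}$. Hence $\operatorname{diam}I_j\le Ck^{-b}j^{b-1}$. Let $t(\tau_0)$ be a point of this arc nearest to $z$. Since $|t'|\ge ck^{-b}j^{b-1}$ for parameters up to $2j$, we get for $\tau\in[j-1,j]$
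\[
2|z-t(\tau)|\ge|t(\tau)-t(\tau_0)|\ge ck^{-b}j^{b-1}\min(j,|\tau-\tau_0|).
\]
Therefore
\[
\sum_{j=1}^k\E X_j^2\le4\int_0^\infty\log^2\Big(1+\frac C\tau+\frac C{|\tau-\tau_0|}\Big)d\tau\le16\int_{\mathbb R}\log^2\Big(1+\frac C{|\tau|}\Big)d\tau<\infty.\qedhere
\]
\end{proof}

\section{Phase function $\Phi$}\label{sec:phase}

\subsection{Definitions}

We use the real phase function
\[
\Phi(z)=\Phi(z;\xi,\nu)=U(z)+\frac{1+\xi}2\log|W(z)|-\Big(\frac12+\nu\Big)\log\frac{|z|}a .
\]
It is symmetric under $z\mapsto\bar z$. From $U(z^*)=U(z)-\log(|z|/a)$ and \eqref{eq:EL} we obtain
\begin{gather}
\Phi(z^*;\xi,\nu)=\Phi(z;\xi,-\nu)=\Phi(z;\xi,\nu)+2\nu\log\frac{|z|}a,\label{eq:inversion}\\
\Phi\le\frac\xi2\log W\quad\text{on }\gamma_0\setminus\{-1\},\quad\text{with strict inequality off }\Sigma_0.\label{eq:Phicircle}
\end{gather}
On $\D^+$, formula \eqref{eq:Theta} gives
\begin{equation}\label{eq:beta}
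\beta(z):=2z\partial_z\Phi=-\frac{A+\xi R/2}{W}-\nu .
\end{equation}
In polar coordinates, $\rho\,\partial_\rho\Phi=\Re\beta$ and $\partial_\theta\Phi=-\Im\beta$.

\subsection{Behavior of $\Phi$ on circles}

\begin{lemma}\label{lem:kappa}
On $\D^+$ we have $\Im(R/W)<0$, and the function
\[
\kappa=\frac{\Im(A/W)}{\Im(R/W)}
\]
satisfies $0\le\kappa<\frac12$. It vanishes only on $\Sigma_0$. For each $\rho\le a$, the map $\theta\mapsto\kappa(\rho e^{i\theta})$ is nondecreasing on $(0,\pi)$.
\end{lemma}

\begin{proof}
Write $d_p=|W-p|$, and similarly for $q,l,m$. In the interior of $\D^+$ we claim that
\begin{equation}\label{eq:ImA}
\frac{\Im(A\overline W)}{\Im W}=\frac{qd_p+pd_q}{\sqrt{(d_p+d_q)^2-(q-p)^2}} .
\end{equation}
This is clear if $p=q$. Otherwise let $\omega=(W-q)^{1/2}(\overline W-p)^{1/2}$ with principal roots, so that $\Re\omega>0$. Then
\[
(q-p)A\overline W=qA(\overline W-p)-pA(\overline W-q)=qd_p\,\omega-pd_q\,\overline\omega .
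\]
From $\omega^2=(W-q)(\overline W-p)$ we get $2\Re\omega\Im\omega=(q-p)\Im W$ and $(2\Re\omega)^2=(d_p+d_q)^2-(q-p)^2$. This proves \eqref{eq:ImA}. The same formula holds for $R$, with $l,m$ in place of $p,q$. So $\Im(A/W)$ and $\Im(R/W)$ are negative in the interior.

On the semicircle, \eqref{eq:boundary} gives $\Im(R/W)<0$. It also gives $\kappa=0$ on $\Sigma_0$, and $\kappa=\sqrt{(q-W)/(m-W)}\in(0,\frac12)$ off $\Sigma_0$. The harmonic function $\Im\Theta=(\frac12-\kappa)\Im(R/W)$ is thus negative on the semicircle, and it vanishes on the diameter. By the maximum principle $\kappa<\frac12$ on all of $\D^+$.

It remains to prove monotonicity, and by continuity we may take $\rho<a$. On $|z|=\rho$ we have $d_l=|z+a|^2/\rho$ and $d_m=|z-a|^2/\rho$. So $L_0=d_l+d_m$ is constant, and $d_l$ decreases with $\theta$. By \eqref{eq:ImA}, $\kappa$ is a positive constant times
\begin{equation}\label{eq:kappa}
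\frac{qd_p+pd_q}{\big(lL_0+(m-l)d_l\big)\sqrt{(d_p+d_q)^2-(q-p)^2}},
\end{equation}
and we must show that this decreases as $d_l$ increases. If $p=q$, it equals $p/(lL_0+(m-l)d_l)$ and we are done.

Otherwise $p=l$ and $q=(1-k)l+km$ with $0<k<1$. From $W-q=(1-k)(W-l)+k(W-m)$ we get
\[
d_q\ge kd_m-(1-k)d_l,\qquad d_q^2=(1-k)d_l^2+kd_m^2-k(1-k)(m-l)^2 .
\]
Put $L=d_l+d_q$. The inequality says that $L\ge kL_0$. The two relations together show that the derivative of $d_q$ with respect to $d_l$ is $((1-k)d_l-kd_m)/d_q\ge-1$, so $L$ is nondecreasing in $d_l$. Now \eqref{eq:kappa} equals
\[
\frac{\tau L+(1-\tau)kL_0}{L_0\sqrt{L^2-(q-l)^2}},\qquad\text{where }\ \tau=\frac{lL_0}{lL_0+(m-l)d_l}\in[0,1].
\]
This is decreasing in $L$, and it is nondecreasing in $\tau$ because $L\ge kL_0$. As $d_l$ increases, $L$ does not decrease and $\tau$ does not increase, which completes the proof.
\end{proof}

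By \eqref{eq:beta},
\begin{equation}\label{eq:unimodal}
\partial_\theta\Phi=\Big(\kappa+\frac\xi2\Big)\Im\frac RW\qquad\text{on }\D^+ .
\end{equation}
Hence $\Phi$ is unimodal on each semicircle in $\D^+$: its $\theta$-derivative changes sign at most once, from plus to minus. A zero of $\beta$ is a maximum point of $\Phi$ on the circle through it.

\subsection{Proof of Proposition \ref{prop:saddle}}\label{subsec:saddleproof}

After clearing denominators, \eqref{eq:saddle} becomes $\Pi(z)=0$, where
\[
\Pi(z)=z^2(W-p)(W-q)-z^2\Big(\frac\xi2\Big(z-\frac\alpha z\Big)-\nu W\Big)^2 .
\]
This is a real polynomial of degree at most $4$. Its coefficient of $z^4$ is $1-(\eta-\xi)^2$, and
\[
\Pi(0)=\alpha^2(1-\eta^2),\qquad \Pi(-1)=\alpha^{-2}\,\Pi(-\alpha)=\tfrac14(1-\alpha)^2(1-\xi^2)\ge0 .
\]
It does not vanish identically, since that would force $\xi=0$, $\nu^2=1$ and $(W-p)(W-q)=W^2$. The first term of $\Pi$ has a double zero at a point $z_0\in[-1,-a]$ where $W=p$. So either $z_0$ is a multiple zero of $\Pi$, or $\Pi(z_0)<0$. In both cases $\Pi$ has two zeros in $[-1,-\alpha]$, counted with multiplicity. If $(\xi,\eta)\in\mathcal L_\alpha$, the other zeros are $s$ and $\bar s$. Thus $s$ is unique and simple, $\Pi$ has degree $4$, and $\Pi(0)\ne0$. This gives $|\eta-\xi|<1$ and $|\eta|<1$.

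The form of $\Pi$ also shows that
\begin{equation}\label{eq:ssym}
\text{changing the sign of one of $\xi$, $\nu$ replaces $s$ by $s^*$.}
\end{equation}
To prove $|\xi|<1$ we may therefore assume $s\in\D^+$. Then $\Pi(s)=0$ means that
\begin{equation}\label{eq:branch}
\pm A+\frac\xi2R+\nu W=0\qquad\text{at }s.
\end{equation}
Dividing by $W$ and taking imaginary parts gives $\xi=\mp2\kappa(s)$. So $|\xi|<1$ by Lemma \ref{lem:kappa}. \qed

\medskip

We record one more consequence of \eqref{eq:branch}:
\begin{equation}\label{eq:critical}
\text{if $\xi<0$ and $s\in\D^+$, then $\beta(s)=0$ and $\nu\le0$.}
\end{equation}
Indeed, the upper sign must hold in \eqref{eq:branch}, which says $\beta(s)=0$. Dividing \eqref{eq:branch} by $R$ then gives $\nu\Im(W/R)=-\Im(A/R)$. Here $\Im(W/R)>0$. Also $\Im(A/R)\ge0$, because $\Im W\le0$, $p\le l$ and $q\le m$ imply $0\le\arg A-\arg R\le\pi$.

\subsection{Contours}

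Let $(\xi_N,\eta_N)\to(\xi,\eta)\in\mathcal L_\alpha$ with $\xi_N<0$; the limit $\xi=0$ is allowed. Let $\nu_N,\Phi_N,\beta_N,s_N$ be the quantities that belong to $(\xi_N,\eta_N)$, so that $s_N\to s$. Put
\[
r_N=|s_N|,\qquad \sigma_N=\Phi_N(s_N).
\]
We assume that $r_N\le a$ for all $N$ or that $r_N\ge a$ for all $N$, which can be arranged by passing to a subsequence.

\begin{lemma}\label{lem:contours}
The following hold for large $N$.
\begin{enumerate}
\item[\rm(a)] $\Phi_N\le\sigma_N$ on the circle $|z|=r_N$.
\item[\rm(b)] There are $\rho_0\in(0,\min(|s|,|s^*|))$, a Lipschitz function $\vartheta:[\rho_0,\alpha/\rho_0]\to(0,\pi)$ and numbers $\epsilon_N\to0$ with the following properties. The function $\vartheta_N=\vartheta+\epsilon_N$ satisfies $\vartheta_N(r_N)=\arg s_N$, and on the boundary of
\[
\Omega_N=\{w:\rho_0<|w|<\alpha/\rho_0,\ |\arg w|<\vartheta_N(|w|)\}
\]
we have
\begin{equation}\label{eq:ascent}
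\Phi_N(w)\ge\sigma_N+c\operatorname{dist}\big(|w|,\{r_N,\alpha/r_N\}\big)^2 .
\end{equation}
\item[\rm(c)] If $\xi=0$, then $s\in\Sigma_0$. In that case, for each compact set $J\subset\{\theta:\arg s<|\theta|<\pi\}$ there are $c,\delta>0$ such that
\[
\Phi_N(\rho e^{i\theta})\le\frac{\xi_N}2\log W(ae^{i\theta})-c|\rho-a|
\]
for all $\theta\in J$ and all $\rho$ in one of the intervals $[a-\delta,a]$, $[a,a+\delta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:inversion} and \eqref{eq:ssym}, the statement is invariant under the inversion $z\mapsto z^*$ combined with $\nu_N\mapsto-\nu_N$. So we assume $r_N\le a$. By \eqref{eq:critical}, $\beta_N(s_N)=0$ and $\nu_N\le0$, and in the limit $\beta(s)=0$. Write $r=|s|$ and $\sigma=\Phi(s)$.

(a) This follows from \eqref{eq:unimodal}. In the same way, $\Phi\le\sigma$ on $|z|=r$.

(b) We first find $\lambda\in\mathbb R$ such that
\begin{equation}\label{eq:convex}
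\Re\big[(1+i\lambda)^2z\beta_N'(z)\big]\ge c
\end{equation}
for $|z|<a$ in a fixed neighborhood of $s$. Note that $\arg(1+i\lambda)^2$ takes every value in $(-\pi,\pi)$. If $A(s)\ne0$, then $\beta_N$ and $\beta$ continue analytically to a neighborhood of $s$, where $\beta_N\to\beta$. Moreover $\beta'(s)\ne0$, because $s$ is a simple zero of $\Pi$. So such a $\lambda$ exists. If $A(s)=0$, then $s$ is an endpoint of $\Sigma_0$. In this case $z\beta_N'(z)=c_0(z-s)^{-1/2}+O(1)$ uniformly in $N$, with $c_0\neq0$. On the disk the argument of $(z-s)^{-1/2}$ ranges over an interval of length $\pi/2$, so again $\lambda$ exists.

The left-hand side of \eqref{eq:convex} is the second derivative of $\Phi_N$ along the spiral $z=s_Ne^{(1+i\lambda)\tau}$, and the first derivative vanishes at $\tau=0$. Hence
\begin{equation}\label{eq:spiral}
\Phi_N\big(s_Ne^{(1+i\lambda)\tau}\big)\ge\sigma_N+\tfrac12c\tau^2
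\end{equation}
for $\tau$ in a fixed neighborhood of $0$, as long as $r_Ne^\tau\le a$. The same holds for $\Phi$, $s$ and $\sigma$.

Since $\Phi(z)=-(1+\eta)\log|z|+O(1)$ at $0$, we can fix $\rho_0<\min(r,\alpha)$ with $\Phi>\sigma$ on $|z|=\rho_0$. For $\rho\in[\rho_0,a]$ with $\rho\ne r$, the set
\[
K_\rho=\{\theta\in(0,\pi):\Phi(\rho e^{i\theta})>\sigma\}
\]
is an interval by unimodality. It is not empty. Otherwise the subharmonic function $\Phi$ would be at most $\sigma$ on the circles of radii $r$ and $\rho$, and so between them, which contradicts \eqref{eq:spiral}.

Near any $\rho\ne r$ a constant function takes its values in these intervals. Near $r$ the function $\arg s+\lambda\log(\rho/r)$ does so for $\rho\neq r$. A partition of unity therefore gives a smooth $\vartheta$ on $[\rho_0,a]$ that equals $\arg s+\lambda\log(\rho/r)$ near $r$ and has $\vartheta(\rho)\in K_\rho$ for $\rho\ne r$. Extend it by $\vartheta(\alpha/\rho)=\vartheta(\rho)$, and put $\epsilon_N=\arg s_N-\vartheta(r_N)$.

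We check \eqref{eq:ascent}, first for $|w|\le a$. For $|w|$ near $r$, the boundary $\partial\Omega_N$ consists of the spiral through $s_N$ and its conjugate, so \eqref{eq:spiral} applies. On the rest, $\Phi_N-\sigma_N\ge c$ by compactness and uniform convergence. Finally, $\partial\Omega_N$ is invariant under inversion, and $\Phi_N(w^*)\ge\Phi_N(w)$ for $|w|\le a$ by \eqref{eq:inversion} and $\nu_N\le0$. This gives \eqref{eq:ascent} for $|w|\ge a$.

(c) If $\xi=0$, then $\beta(s)=0$ says that $(A/W)(s)=-\nu$. So $\kappa(s)=0$ and $s\in\Sigma_0$. Suppose $\nu\ne0$. On $\gamma_0$ the function $\Re(A/W)$ is $\pi$ times the density of $\mu$. Hence
\[
\Re\beta=(A/W)(s)-\Re(A/W)>0\qquad\text{at }ae^{i\theta},\ \theta\in J.
\]
So $\partial_\rho\Phi_N\ge c$ for $\theta\in J$ and $a-\delta\le\rho\le a$, and we integrate from $\rho=a$ using \eqref{eq:Phicircle}. If $\nu=0$, then $s$ is an endpoint of $\Sigma_0$, and $\Phi(ae^{i\theta})<0$ for $\theta\in J$ by \eqref{eq:Phicircle}. The claim then follows from uniform convergence.
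\end{proof}

\section{Analysis of the contour integral}\label{sec:analysis}

\subsection{Symmetry and notation}

Since $\sum_j\PP_j=1$, it is enough to prove Theorem \ref{thm:main} for $j=1,2$. It also suffices to show that every subsequence has a further subsequence with the stated limit, so we pass to subsequences freely.

View a type I lozenge at $(x,y)$ as a step from $(x,y)$ to $(x+1,y+1)$ of weight $1$. View a type II lozenge as a step from $(x,y)$ to $(x+1,y)$ of weight $\alpha_x$. Tilings then correspond to families of $N$ non-intersecting paths from $(0,j)$ to $(2N,N+j)$, $0\le j<N$.

The reflection $(x,y)\mapsto(2N-x,N+y-x)$ acts on these families. It exchanges the two kinds of steps and changes the parity of their columns. There are $N^2$ flat steps in total, and there are $N^2$ steps in the odd columns. So the number of flat steps in even columns equals the number of up steps in odd columns, and the reflection preserves the measure. Hence
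\[
\PP_1(x,y)=\PP_2(2N-1-x,N+y-x),\qquad \PP_2(x,y)=\PP_1(2N-1-x,N+y-x-1).
\]
In the limit the reflection sends $(\xi,\nu)$ to $(-\xi,\nu)$, and so $s$ to $s^*$. By \eqref{eq:angles}, this interchanges $\phi_1$ with $\psi_2$, and $\phi_2$ with $\psi_1$. We may therefore assume $x\le N-1$.

Put $n=\lfloor x/2\rfloor$, $\xi_N=2n/N-1<0$ and $\eta_N=y/N-1$, and take $\Omega_N$ from Lemma \ref{lem:contours}. In Proposition \ref{prop:formula} choose
\[
F(z)=W(z)^n(z/a)^{n-y}(z+\alpha)^{x-2n},\qquad f=h_j/F .
\]
Then $|F|=e^{N(\Phi_N-U)}|z+\alpha|^{x-2n}$. Together with Lemma \ref{lem:contours}(a) and the identities $|z+\alpha|=a|z+1|=aW^{1/2}$ on $\gamma_0$, this gives
\begin{align}
|F|&\le Ce^{N\sigma_N}e^{-NU}&&\text{on }|z|=r_N,\label{eq:Fbound}\\
|f|&\le Ce^{N(U-\Phi_N)}&&\text{on }\partial\Omega_N,\label{eq:fbound}\\
|f|\,W^{N/2}&\le CW^{(N-x-1)/2}&&\text{on }\gamma_0.\label{eq:fcircle}
\end{align}
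Let $\chi$ be the indicator function of $\Omega_N$. We treat $\chi f$ and $(1-\chi)f$ in turn.

\subsection{Polynomial approximation}

\begin{lemma}\label{lem:approx}
There is $u\in\mathcal P_N$ such that $E=\chi f-u$ satisfies
\[
\|E\|_a+\|E\|_{r_N}\le CN^{-1/4}e^{-N\sigma_N}.
\]
\end{lemma}

\begin{proof}
With $B$ from Lemma \ref{lem:B}, let
\[
u(z)=\frac1{2\pi i}\oint_{\partial\Omega_N}f(w)\frac{1-B(w,z)}{w-z}\,dw .
\]
This belongs to $\mathcal P_N$, because $B(w,w)=1$. Since $f$ is analytic on $\overline{\Omega_N}$, Cauchy's formula gives
\[
E(z)=\frac1{2\pi i}\oint_{\partial\Omega_N}f(w)\frac{B(w,z)}{w-z}\,dw,\qquad z\notin\partial\Omega_N .
\]
By \eqref{eq:fbound} and Lemma \ref{lem:B}, $|f(w)B(w,z)|e^{-NU(z)}\le Ce^{-N\Phi_N(w)}$. The mean of $|w-z|^{-2}$ over $|z|=\rho$ is $\big||w|^2-\rho^2\big|^{-1}$. So for $\rho=a$ and $\rho=r_N$, Minkowski's inequality gives
\[
\|E\|_\rho\le C\int_{\partial\Omega_N}\frac{e^{-N\Phi_N(w)}}{\big||w|-\rho\big|^{1/2}}\,|dw| .
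\]
Now use \eqref{eq:ascent}. The two circular arcs of $\partial\Omega_N$ contribute $O(e^{-N\sigma_N-cN})$. On the rest we use $|w|$ as parameter, and the bound
\[
\sup_{\tau_0\in\mathbb R}\int_{\mathbb R}e^{-cN\tau^2}|\tau-\tau_0|^{-1/2}\,d\tau\le CN^{-1/4}.\qedhere
\]
\end{proof}

\subsection{The remaining arc}

\begin{lemma}\label{lem:outer}
We have $e^{N\sigma_N}\big\|P\big((1-\chi)f\big)\big\|\to0$.
\end{lemma}

\begin{proof}
The point $t_N=ae^{i\vartheta_N(a)}$ lies on $\partial\Omega_N$, and $W(t_N)\asymp1$. By \eqref{eq:ascent} and \eqref{eq:Phicircle},
\begin{equation}\label{eq:sigma}
e^{N\sigma_N}\le W(t_N)^{N\xi_N/2}\le CW(t_N)^{-(N-x-1)/2}.
\end{equation}
With \eqref{eq:fcircle} this gives
\[
e^{2N\sigma_N}\|(1-\chi)f\|^2\le C\int_{\vartheta_N(a)}^\pi\left(\frac{W(ae^{i\theta})}{W(t_N)}\right)^{N-x-1}d\theta .
\]
The function $W(ae^{i\theta})$ is strictly decreasing on $[0,\pi]$. If $N-x\to\infty$, the integral therefore tends to $0$ by dominated convergence, and we are done.

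It remains to treat bounded $N-x$. Then $\xi=0$, $N\xi_N$ is bounded, and $\vartheta_N(a)\to\arg s$. By \eqref{eq:sigma} and \eqref{eq:fcircle}, both $e^{N\sigma_N}$ and $\max_{\gamma_0}|f|W^{N/2}$ are bounded. So $(1-\chi)f$ can be approximated in norm, uniformly for large $N$, by functions $gf$, where $g(\theta)$ is real, smooth and supported in a set $J$ as in Lemma \ref{lem:contours}(c). It suffices to show that $\|P(gf)\|\to0$ for each such $g$.

For $v\in\mathcal P_N$,
\[
\langle v,gf\rangle=\frac1{2\pi i}\oint_{\gamma_0}g\,v\,\tilde f\,\frac{dz}z,\qquad \tilde f(z)=f(\alpha/z)W(z)^N .
\]
On the annular sector from Lemma \ref{lem:contours}(c), the function $\tilde f$ is analytic. Since $N-2n$ is bounded, it satisfies there
\[
|\tilde f|\le C|W|^{N-n}|z/a|^{n-y}\le Ce^{N(\Phi_N-U)}\le Ce^{-cN||z|-a|}e^{-NU}.
\]
Extend $g$ smoothly to the sector, so that it vanishes on the part of the boundary that is not on $\gamma_0$. Stokes' theorem and Lemma \ref{lem:BW} give
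\[
|\langle v,gf\rangle|\le C\iint_{\text{sector}}|\bar\partial g|\,|v\tilde f|\le C\int_{a-\delta}^{a+\delta}e^{-cN|\rho-a|}\|v\|_\rho\,d\rho\le\frac CN\|v\| .
\]
Thus $\|P(gf)\|\le C/N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Since $f=u+E+(1-\chi)f$ and $Pu=u$, we have
\[
Pf=u+PE+P\big((1-\chi)f\big).
\]
Insert this in \eqref{eq:formula} with $r=r_N$, and use $Fu=\chi h_j-FE$. The circle $|z|=r_N$ meets $\Omega_N$ in the arc that runs from $\bar s_N$ to $s_N$ through the positive real axis. By \eqref{eq:Fbound}, Lemma \ref{lem:BW} and $\|PE\|\le\|E\|\le\|E\|_a$,
\[
\left|\PP_j(x,y)-\frac1{2\pi i}\int_{\bar s_N}^{s_N}h_j(z)\frac{dz}z\right|
\le Ce^{N\sigma_N}\Big(\|E\|_{r_N}+\|E\|_a+\big\|P\big((1-\chi)f\big)\big\|\Big).
\]
The right-hand side tends to $0$ by Lemmas \ref{lem:approx} and \ref{lem:outer}. Finally,
\[
\frac{h_1(z)}z=\frac1{z+\alpha_x},\qquad \frac{h_2(z)}z=\frac1z-\frac1{z+\alpha_x},
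\]
and $s_N\to s$. So the limits of $\PP_1$ and $\PP_2$ are $\frac1\pi\arg(s+\alpha_x)$ and $\frac1\pi\big(\arg s-\arg(s+\alpha_x)\big)$. By \eqref{eq:angles} these are the stated values. \qed

\appendix
\section{Proof of Proposition \ref{prop:formula}}

We use the paths of Section \ref{sec:analysis}, and write $[z^k]$ for the coefficient of $z^k$. The Lindstr\"om--Gessel--Viennot lemma \cite{L,GV} says that, for arbitrary step weights, the total weight of the non-intersecting families is $\det(M_{ik})_{i,k=0}^{N-1}$. Here $M_{ik}$ is the total weight of all paths from $(0,i)$ to $(2N,N+k)$. For our weights,
\[
M_{ik}=[z^{N+k}]\,z^iD_{2N}=[z^k]\,z^iW^N=\alpha^{-k}\langle z^i,z^k\rangle .
\]

The right-hand side of \eqref{eq:formula} does not depend on the constant in $F$, so take $F=D_xz^{-y}$ and $f=h_j/F$. Then $fW^N$ is a Laurent polynomial. Also $\|f\|<\infty$: for $\alpha=1$ the pole of $f$ at $-1$ has order $x+1\le N$.

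Multiply the weight of the step of type $j$ at $(x,y)$ by $1+\epsilon$. This multiplies the total weight by $1+\epsilon\PP_j(x,y)$. It also changes $M$ to $M+\epsilon\,\mathbf a\mathbf b^T$, where
\[
\mathbf a_i=[z^y]\,z^iD_x,\qquad \mathbf b_k=[z^k]\,fW^N=\alpha^{-k}\langle f,z^k\rangle .
\]
Indeed, $\mathbf a_i$ is the weight of the paths from $(0,i)$ to $(x,y)$, and $\mathbf b_k$ is the weight of the paths from $(x,y)$ to $(2N,N+k)$ that begin with the given step. Comparing determinants gives $\PP_j(x,y)=\mathbf b^TM^{-1}\mathbf a$.

Write $Pf=\sum_i\mathbf c_iz^i$. The equations $\langle Pf,z^k\rangle=\langle f,z^k\rangle$, $0\le k<N$, say that $\mathbf c^TM=\mathbf b^T$. Hence
\[
\PP_j(x,y)=\mathbf c^T\mathbf a=[z^y]\,(D_x\,Pf)=[z^0]\,(F\,Pf),
\]
which is \eqref{eq:formula}. \qed

\end{document}
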